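\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title[Independence characterization of Kummer laws]{A short proof of the independence characterization of Kummer laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Koudou and Weso\l owski. Let $\alpha,\beta\ge 0$ be distinct and let $X,Y$ be independent, positive and non-Dirac. If
$$
U=Y\,\tfrac{1+\beta(X+Y)}{1+\alpha X+\beta Y}\quad\mbox{and}\quad V=X\,\tfrac{1+\alpha(X+Y)}{1+\alpha X+\beta Y}
$$
are independent, then all four variables have Kummer laws. No densities or moments are assumed. The proof rests on the fact that $V-X=Y-U$ has a constant sign. After an exponential change of measure, this gives a relation between first moments, which leads to a first order differential equation for each density. Special functions and analytic continuation are not needed, and the case $\alpha\beta=0$ is covered by the same argument.
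\end{abstract}

\maketitle

\section{Introduction}

For $a,c>0$ and $b\in\R$, the Kummer law $\mathcal K(a,b,c)$ has density proportional to
$$
\tfrac{x^{a-1}e^{-cx}}{(1+x)^b}\,I_{(0,\infty)}(x).
$$
For $b=0$ it is the gamma law $\mathrm{Gamma}(a,c)$. In the language of \cite{CS2020}, probability measures $\mu,\nu,\tilde\mu,\tilde\nu$ solve the {\it detailed balance equation} for a map $F$ when $F$ carries $\mu\otimes\nu$ to $\tilde\mu\otimes\tilde\nu$. As shown there, the solutions describe the invariant product measures of a lattice recursion driven by $F$.

Several classical characterizations amount to solving such an equation. The map $(x,y)\mapsto(x+y,x/y)$ singles out the gamma laws, \cite{L55}, and the Matsumoto-Yor map $(x,y)\mapsto\bigl(\frac1{x+y},\frac1x-\frac1{x+y}\bigr)$ singles out the generalized inverse Gaussian (GIG) and gamma laws, \cite{LW00}. Kummer laws entered the subject in \cite{KV12}. Later it was found in \cite{HV16} that
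\begin{equation}\label{HV}
U=\tfrac{Y}{1+X}\qquad\mbox{and}\qquad V=X\,\tfrac{1+X+Y}{1+X}
\end{equation}
are independent for suitable independent Kummer $X$ and gamma $Y$. The converse was obtained in \cite{PW18}, where moment assumptions were removed by a change of measure.

The transformation \eqref{HV} is the case $(\alpha,\beta)=(1,0)$ of
\begin{equation}\label{psi}
\psi_{\alpha,\beta}(x,y)=\left(y\,\tfrac{1+\beta(x+y)}{1+\alpha x+\beta y},\;x\,\tfrac{1+\alpha(x+y)}{1+\alpha x+\beta y}\right),\qquad \alpha,\beta\ge0,\quad\alpha\ne\beta.
\end{equation}
Koudou and Weso\l owski, \cite{KW25}, proved that the non-Dirac solutions of the detailed balance equation for $\psi_{\alpha,\beta}$ form a three-parameter family of scaled Kummer laws. Up to scaling, $\psi_{\alpha,\beta}$ is one of the Yang-Baxter maps whose independence properties were studied in \cite{SU24}. The other maps of that hierarchy characterize the GIG laws, \cite{LW24}, and the generalized beta laws of the second kind, \cite{KLPW25}. Recently all three characterizations were derived in \cite{G26} from Bol's bound on the rank of a planar web, under the additional assumption of positive continuous densities.

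To our knowledge, the proof in \cite{KW25} is the only one for $\psi_{\alpha,\beta}$ that makes no such assumption. It refers to \cite{PW18} when $\alpha\beta=0$. When $\alpha\beta>0$ it uses a Laplace-type transform in three variables, whose meromorphic continuation yields an alternative between two identities. One of them is excluded by a differential equation and a comparison of supports. The other leads to Kummer's second order differential equation, and the parameters are then matched through an identity for confluent hypergeometric functions.

Here we prove the theorem in full generality by a shorter route. From \cite{KW25} we take the three invariants of $\psi_{\alpha,\beta}$, the two quotients called $A$ and $B$ below, and the idea of computing them by showing that $A/B$ is constant and then solving a Riccati equation. The change of measure follows \cite{PW18}. There are two new points. First, the constant sign of $V-X$ gives the correct identity at once, from first moments alone, so the alternative never arises. Second, the resulting moment relations are already Stein-type equations for the four laws, with common coefficients. They can be integrated directly, so there is no second order equation to solve and there are no parameters to match. Beyond elementary calculus and integration, we use only the uniqueness of the Laplace transform.

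In Section \ref{sec:ip} we record the algebraic identities for $\psi_{\alpha,\beta}$ and recall the independence property. In Section \ref{sec:char} we show how a Kummer law can be recognized from an identity for Laplace transforms, and we state the characterization. Its proof occupies Section \ref{sec:proof}.

\section{The independence property}\label{sec:ip}

We keep the parametrization of \cite{KW25}.

\begin{definition}
For $\gamma\ge0$, $a,c>0$ and $b\in\R$ we denote by $\mathcal K_\gamma(a,b,c)$ the law on $(0,\infty)$ with density proportional to
\begin{equation}\label{dens}
w^{a-1}(1+\gamma w)^{-b}e^{-cw}.
\end{equation}
In particular, $\mathcal K_0(a,b,c)=\mathrm{Gamma}(a,c)$.
\end{definition}

Let $x,y>0$ and $(u,v)=\psi_{\alpha,\beta}(x,y)$. With $s=x+y$ and $D=1+\alpha x+\beta y$, formula \eqref{psi} gives
\begin{equation}\label{sign}
v-x=y-u=\frac{(\alpha-\beta)xy}{D},
\end{equation}
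as well as $1+\alpha u=(1+\alpha s)(1+\beta y)/D$ and $1+\beta v=(1+\beta s)(1+\alpha x)/D$. The three invariants follow:
\begin{equation}\label{inv}
x+y=u+v,\qquad \frac{x}{1+\beta y}=\frac{v}{1+\alpha u},\qquad \frac{y}{1+\alpha x}=\frac{u}{1+\beta v}.
\end{equation}

The next result is due to \cite{KW25} and \cite{SU24}. It is not used in the proof of the characterization, and we include it so that both implications are available here.

\begin{theorem}\label{direct}
Let $a,b,c>0$. If $(X,Y)\sim\mathcal K_\alpha(a,b,c)\otimes\mathcal K_\beta(b,a,c)$, then
$$
\psi_{\alpha,\beta}(X,Y)\sim\mathcal K_\alpha(b,a,c)\otimes\mathcal K_\beta(a,b,c).
$$
\end{theorem}

\begin{proof}
In the coordinates $s=x+y$, $r=\log(x/y)$ the map reads $(s,r)\mapsto\bigl(s,\,\log\frac{1+\beta s}{1+\alpha s}-r\bigr)$. Hence it is an involution preserving the measure $\frac{ds\,dr}{s}=\frac{dx\,dy}{xy}$. With respect to this measure, the densities of the two product laws are proportional to the two sides of the equality
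$$
\left(\tfrac{x}{1+\beta y}\right)^a\left(\tfrac{y}{1+\alpha x}\right)^be^{-c(x+y)}
=\left(\tfrac{v}{1+\alpha u}\right)^a\left(\tfrac{u}{1+\beta v}\right)^be^{-c(u+v)},
$$
which holds by \eqref{inv}.
\end{proof}

\section{A Stein-type identity and the characterization}\label{sec:char}

A Stein characterization of the Kummer law was given in \cite{KK18}. We need a version in which only exponential test functions appear.

\begin{proposition}\label{stein}
Let $a,b>0$ and $c,\gamma\ge0$. If a positive random variable $W$ satisfies
\begin{equation}\label{steineq}
(c+z)\,\E\left[We^{-zW}\right]=\E\left[\left(a-\tfrac{b\gamma W}{1+\gamma W}\right)e^{-zW}\right],\qquad z>0,
\end{equation}
then $W$ has a density proportional to \eqref{dens}.
\end{proposition}

\begin{proof}
The function $h(w)=a-\frac{b\gamma w}{1+\gamma w}$ is bounded on $(0,\infty)$. Put
$$
G(w)=\E\left[h(W)\,e^{cW}I_{\{W\le w\}}\right],\qquad w>0,
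$$
so that $e^{-cw}G(w)$ is bounded too. By Fubini's theorem and \eqref{steineq},
$$
\int_0^\infty e^{-(c+z)w}\,G(w)\,dw=\frac{\E\left[h(W)e^{-zW}\right]}{c+z}=\E\left[We^{-zW}\right],\qquad z>0.
$$
Uniqueness of the Laplace transform gives $\P_W(dw)=w^{-1}e^{-cw}G(w)\,dw$. Inserting this in the definition of $G$ we get $G(w)=\int_0^w t^{-1}h(t)G(t)\,dt$. Thus $G$ is continuous on $(0,\infty)$, hence continuously differentiable, and
$$
G'(w)=\left(\tfrac aw-\tfrac{b\gamma}{1+\gamma w}\right)G(w).
$$
So $G(w)$ is a constant multiple of $w^a(1+\gamma w)^{-b}$.
\end{proof}

We can now state the characterization, which is the main theorem of \cite{KW25}.

\begin{theorem}\label{main}
Let $\alpha,\beta\ge0$ be distinct. Suppose that $X$ and $Y$ are independent, positive and non-Dirac, and that the components of $(U,V)=\psi_{\alpha,\beta}(X,Y)$ are independent. Then, for some $a,b,c>0$,
$$
(X,Y)\sim\mathcal K_\alpha(a,b,c)\otimes\mathcal K_\beta(b,a,c)\quad\mbox{and}\quad
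(U,V)\sim\mathcal K_\alpha(b,a,c)\otimes\mathcal K_\beta(a,b,c).
$$
\end{theorem}

\begin{remark}\label{sym}
Exchanging $(X,U,\alpha,a)$ with $(Y,V,\beta,b)$ leaves the statement unchanged. We therefore assume from now on that $\alpha>\beta\ge0$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout the proof we write
$$
\hat X=\tfrac{X}{1+\alpha X},\qquad \hat Y=\tfrac{Y}{1+\beta Y},\qquad \hat U=\tfrac{U}{1+\alpha U},\qquad \hat V=\tfrac{V}{1+\beta V}.
$$
Thus $\frac1{1+\alpha X}=1-\alpha\hat X$, and similarly for the other three variables.

\subsection{Independence through first moments}\label{moments}
In this subsection only, assume that $X$ and $Y$, and therefore $U$ and $V$, are integrable. The last two identities in \eqref{inv} and their product read
$$
X(1-\beta\hat Y)=V(1-\alpha\hat U),\qquad Y(1-\alpha\hat X)=U(1-\beta\hat V),\qquad \hat X\hat Y=\hat U\hat V.
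$$
Each side is a product of two independent positive factors. Taking expectations, we may define positive numbers $A$, $B$ and $\lambda$ by
\begin{equation}\label{AB}
\begin{gathered}
A=\frac{\E X}{1-\alpha\E\hat U}=\frac{\E V}{1-\beta\E\hat Y},\qquad
B=\frac{\E U}{1-\alpha\E\hat X}=\frac{\E Y}{1-\beta\E\hat V},\\
\lambda=\frac{\E\hat X}{\E\hat U}=\frac{\E\hat V}{\E\hat Y}.
\end{gathered}
\end{equation}
Then
$$
\E(V-X)=A\,(\alpha\E\hat U-\beta\E\hat Y)\qquad\mbox{and}\qquad \E(Y-U)=\lambda B\,(\alpha\E\hat U-\beta\E\hat Y).
$$
By \eqref{sign} the left-hand sides are equal and {\em non-zero}. Consequently
\begin{equation}\label{key}
A=\lambda B,\qquad\mbox{that is,}\qquad A\,\E\hat U=B\,\E\hat X\quad\mbox{and}\quad A\,\E\hat Y=B\,\E\hat V.
\end{equation}
This turns \eqref{AB} into one relation for each variable:
\begin{equation}\label{four}
\begin{aligned}
\E X&=A-\alpha B\,\E\hat X,&\qquad \E Y&=B-\beta A\,\E\hat Y,\\
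\E U&=B-\alpha A\,\E\hat U,&\qquad \E V&=A-\beta B\,\E\hat V.
\end{aligned}
\end{equation}
Subtracting the two relations on the left and using \eqref{key}, we also get
\begin{equation}\label{diff}
\E X-\E U=A-B=(\lambda-1)B.
\end{equation}

\subsection{Change of measure}\label{tilt}
For $z>0$ define probability measures $\P_z$ and $\P_z^*$, both equivalent to $\P$, by
$$
\frac{d\P_z}{d\P}\propto e^{-z(X+Y)}=e^{-z(U+V)},\qquad
\frac{d\P^*_z}{d\P_z}\propto\frac{X}{1+\beta Y}=\frac{V}{1+\alpha U},
$$
where the equalities come from \eqref{inv}. These densities factorize in $(X,Y)$ and also in $(U,V)$. So under $\P_z$ and under $\P_z^*$ both pairs still have independent components, and each marginal law is reweighted by its own factor. Moreover, all four variables now have finite moments of every positive order. Hence Section \ref{moments} applies to both measures. From now on $A,B,\lambda$ and $A^*,B^*,\lambda^*$ denote the quantities \eqref{AB} computed under $\P_z$ and $\P_z^*$, respectively. They are functions of $z$.

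Let $f$ be a positive Borel function of at most linear growth. For $W\in\{X,Y,U,V\}$ we have $\E_zf(W)=\E[f(W)e^{-zW}]/\E\,e^{-zW}$, and differentiation under the expectation gives
\begin{equation}\label{der}
\frac{d}{dz}\log\E_zf(W)=\E_zW-\frac{\E_z[Wf(W)]}{\E_zf(W)}.
\end{equation}
The same formula holds for $\E_z^*$, since the additional factors do not depend on $z$. The two expectations are linked by
\begin{equation}\label{star}
\E_z^*f(X)=\frac{\E_z[Xf(X)]}{\E_zX},\qquad
\E_z^*f(U)=\frac{\E_z[(1+\alpha U)^{-1}f(U)]}{\E_z(1+\alpha U)^{-1}}.
\end{equation}

\subsection{Computing $A$ and $B$}\label{comp}
We first show that $\lambda$ and $\lambda^*$ do not depend on $z$. Use \eqref{der}, the identity $\alpha X\hat X=X-\hat X$ and then the definition of $B$:
$$
\alpha\,\frac{d}{dz}\log\E_z\hat X=1-\frac{\E_zX\,(1-\alpha\E_z\hat X)}{\E_z\hat X}=1-\frac{\E_zX\;\E_zU}{B\,\E_z\hat X}.
$$
In the same way, by the definition of $A$,
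$$
\alpha\,\frac{d}{dz}\log\E_z\hat U=1-\frac{\E_zU\,(1-\alpha\E_z\hat U)}{\E_z\hat U}=1-\frac{\E_zX\;\E_zU}{A\,\E_z\hat U}.
$$
The right-hand sides agree by \eqref{key}. Since $\alpha>0$, the quotient $\lambda=\E_z\hat X/\E_z\hat U$ is constant. The same computation under $\P_z^*$ shows that $\lambda^*$ is constant.

Next, \eqref{star} and \eqref{key} give
$$
B^*=\frac{\E_z^*U}{\E_z^*(1+\alpha X)^{-1}}
=\frac{\E_z\hat U}{\E_z(1+\alpha U)^{-1}}\cdot\frac{\E_zX}{\E_z\hat X}=\frac A\lambda=B.
$$
Now take the logarithmic derivative of $\lambda B=A=\E_zX/\E_z(1+\alpha U)^{-1}$. By \eqref{der} and \eqref{star}, followed by \eqref{diff} for both measures,
\begin{equation}\label{ric}
-\frac{B'}{B}=(\E_z^*X-\E_zX)+(\E_zU-\E_z^*U)=(\lambda^*-1)B^*-(\lambda-1)B=(\lambda^*-\lambda)B.
\end{equation}
This quantity is strictly positive. Indeed, $\E_z^*X=\E_zX^2/\E_zX>\E_zX$ because $X$ is non-Dirac, while $1+\alpha\E_z^*U=1/\E_z(1+\alpha U)^{-1}\le1+\alpha\E_zU$ by Jensen's inequality.

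Thus \eqref{ric} says that $1/B$ has the constant derivative $\lambda^*-\lambda>0$. With $b=1/(\lambda^*-\lambda)>0$ and $a=\lambda b>0$ we obtain
\begin{equation}\label{ABz}
A=\frac{a}{c+z},\qquad B=\frac{b}{c+z},\qquad z>0,
\end{equation}
for some constant $c$. As $B>0$ for every $z>0$, we have $c\ge0$.

\subsection{Identifying the distributions}
Write the four relations \eqref{four} under $\P_z$, insert \eqref{ABz}, and multiply the relation for $W\in\{X,Y,U,V\}$ by $(c+z)\,\E\,e^{-zW}$. The result is exactly \eqref{steineq}, with $(W,\gamma,a,b)$ replaced in turn by
$$
(X,\alpha,a,b),\qquad (Y,\beta,b,a),\qquad (U,\alpha,b,a),\qquad (V,\beta,a,b).
$$
By Proposition \ref{stein} the four variables have the asserted densities, and it remains only to exclude $c=0$. In that case $X$ and $U$ would have densities proportional to $w^{a-1}(1+\alpha w)^{-b}$ and $w^{b-1}(1+\alpha w)^{-a}$. Integrability at infinity would then require both $a<b$ and $b<a$. Hence $c>0$, and Theorem \ref{main} is proved. \qed

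\begin{remark}
In the notation of \cite{KW25}, the equality $A=\lambda B$ is the identity $M_X=M_U$, taken at the arguments that correspond to $\P_z$ and $\P_z^*$. There it is reached by excluding the competing identity $\beta M_X\equiv\alpha M_V$ (Sections 5.1 and 5.2 of the arXiv version). In the proof above, that part is replaced by the comparison of $\E(V-X)$ with $\E(Y-U)$ which precedes \eqref{key}.
\end{remark}

\end{document}
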